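\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pn}{\medskip\par\noindent}

\begin{document}
\title[The lexicographic degree via the maximum principle]
{The lexicographic degree of two-bridge torus and twist knots via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brugall\'e, Koseleff and Pecker determined the lexicographic degree of two-bridge torus knots and generalized twist knots, using pseudoholomorphic curves and a theorem on the simplification of trigonal diagrams. We give a short proof that needs neither. It counts the arcs along which one strand of a diagram lies above or below both other strands. The maximum principle bounds this number from above, and the Schubert fraction bounds it from below.
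\end{abstract}
\maketitle

\section{Introduction}

A polynomial embedding $\RR\to\RR^3$, completed by the point at infinity, is a knot in ${\bf S}^3$, and all knot types arise in this way \cite{Sh,Va}. The \emph{lexicographic degree} of a knot is the least triple $(\deg x,\deg y,\deg z)$, in the lexicographic order, among its polynomial parametrizations $(x,y,z)$.

\begin{exa}
Let $T_n$ be the monic Chebyshev polynomial, $T_n(2\cos\theta)=2\cos n\theta$. The curves $(T_3,T_4,T_5)$ and $(T_3,T_5,T_7)$ are a trefoil and a figure-eight knot \cite{KP3}. Both have minimal degree.
\end{exa}

Koseleff and Pecker studied the degree of the torus knots in \cite{KP1,KP2}. In \cite{KP3} they parametrized every two-bridge knot of crossing number $N$ in degree $(3,b,c)$ with $b+c=3N$. Brugall\'e, Koseleff and Pecker \cite{BKP2} then proved the following result, stated in Conway's notation. (The excluded knots $C(\pm1)$ are trivial.)

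\pn
{\bf Theorem \ref{thm:main}.}
{\em Let $K$ be a torus knot $C(m)$, with $m$ odd and $|m|\ge3$, or a generalized twist knot $C(m,n)$, with $mn$ even and positive. If $K$ has crossing number $N$, its lexicographic degree is
$$\Bigl(3,\ \Bigl\lfloor\frac{3N-1}2\Bigr\rfloor,\ \Bigl\lfloor\frac{3N}2\Bigr\rfloor+1\Bigr).$$}

The difficulty is the lower bound on $\deg y$, which has to hold for every diagram of $K$. In \cite{BKP2} it is first obtained for alternating diagrams, by estimating linking numbers in Orevkov's braid \cite{Or}. An arbitrary diagram is then made alternating by the main theorem of \cite{BKP1}. These moves are not known to preserve algebraic curves of a given degree, so the argument is carried out for pseudoholomorphic curves. The later paper \cite{BKP3} treats all two-bridge knots with at most $11$ crossings, again with pseudoholomorphic curves. We know of no other proof of the theorem.

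Our proof never simplifies the diagram. When $\deg x=3$, the diagram has three strands, and we call an arc of a strand \emph{exposed} if it runs above both other strands or below both. Two inequalities give the lower bound.
\begin{itemize}
\item[---] Each strand has at most about $\frac13\deg y$ exposed arcs, because these arcs lie in different components of the set where a harmonic polynomial is positive (Proposition \ref{prop:max}).
\item[---] In every trigonal diagram of $K$, some strand has at least $\lceil N/2\rceil$ exposed arcs, because a fraction attached to these arcs changes by at most $2$ from one to the next (Proposition \ref{prop:arcs}).
\end{itemize}
Apart from standard facts on knots, we use only the Conway--Schubert classification, recalled in Section \ref{sec:labels}.

Several ideas have earlier sources. Following the regions $\re F>0$ of a polynomial $F$ out to a large circle goes back to Gauss's first proof of the fundamental theorem of algebra; see \cite{MSS}. The suggestion that a count of real roots should bound the degree of torus knots is made at the end of \cite{KP2}. Chains of integer vectors with consecutive determinants $\pm2$ are familiar from non-orientable surfaces in lens spaces \cite{BW,Iw}. The parametrization giving the upper bound is a special case of that of \cite{KP3}, and we include a direct verification.

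Section \ref{sec:curves} deals with plane curves and proves the first inequality. Section \ref{sec:proof} proves the second, constructs the parametrization, and deduces the theorem.

\section{The exposed arcs of a real trigonal curve}\label{sec:curves}

\subsection{Strands}
In this section $x(t)=T_3(t)=t^3-3t$, and $y$ is a real polynomial. Each of the intervals
$$I_1=(1,2),\qquad I_2=(-1,1),\qquad I_3=(-2,-1)$$
is mapped diffeomorphically by $x$ onto $(-2,2)$. The images $S_1,S_2,S_3$ of these intervals under $(x,y)$ are the \emph{strands} of the curve. The \emph{left fold}, at $t=1$, joins $S_1$ to $S_2$. The \emph{right fold}, at $t=-1$, joins $S_2$ to $S_3$.

For $t\in\CC$, we write $t',t''$ for the other two roots of the equation $x(s)=x(t)$. Thus $t'+t''=-t$ and $t't''=t^2-3$.

The curve is \emph{generic} if it is immersed and its only singularities are transverse double points over $(-2,2)$. A knot diagram drawn on such a curve is called \emph{trigonal}.

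\begin{lemma}\label{lem:generic}
Let $(x,y,z)$ be a polynomial knot with $\deg y\ge3$. Its $xy$-projection can be made generic without changing the degrees or the knot type.
\end{lemma}
\begin{proof}
Write $y=A_0(x)+A_1(x)t+A_2(x)t^2$ with polynomials $A_i$. Then
$$y(t')-y(t'')=(t'-t'')f(t),\qquad f(t)=A_1(x(t))-tA_2(x(t)).$$
The curve is generic if the roots of $f$ are simple and different from $\pm1,\pm2$, and $A_1,A_2$ have no common root. Adding a small multiple of $t^2$ to $y$, we may assume that $A_2\neq0$. Adding $\lambda t$ to $y$ adds $\lambda$ to both $f$ and $A_1$, so the conditions hold for all but finitely many $\lambda$. Small perturbations preserve the knot type, since for $|t|>2$ the space curve remains a graph over the $x$-axis.
\end{proof}

\begin{defi}
A point of a strand is \emph{exposed} if, on its vertical line, it is strictly above both other strands or strictly below both. The components of the set of exposed points of $S_k$ are its \emph{exposed arcs}. Their number is denoted by $\nu_k$.
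\end{defi}

\subsection{Counting exposed arcs}

\begin{prop}\label{prop:max}
If the degree $b$ of $y$ is not divisible by $3$, then
$$b\ge 3\nu_1-2,\qquad b\ge3\nu_2-1,\qquad b\ge3\nu_3-2.$$
\end{prop}
\begin{proof}
Consider
$$F(t)=\bigl(y(t)-y(t')\bigr)\bigl(y(t)-y(t'')\bigr).$$
This is symmetric in $t',t''$, so it is a real polynomial in $t$. The exposed arcs of $S_k$ correspond to the components of $\{t\in I_k: F(t)>0\}$. As $t\to\infty$, the ratios $t'/t$ and $t''/t$ tend to $\omega=e^{2i\pi/3}$ and $\bar\omega$. If $y$ has leading coefficient $\kappa$, the leading term of $F$ is therefore $\kappa^2|1-\omega^b|^2t^{2b}=3\kappa^2t^{2b}$.

Let $H$ be the hyperbola $3(\re t)^2-(\im t)^2=3$. For $t\in H$, the numbers $t',t''$ are $\bar t$ and $-2\re t$. One factor of $F(t)$ is then $2i\im y(t)$, and the other differs from $y(t)$ by a real number. Hence
$$\re F(t)=-2\bigl(\im y(t)\bigr)^2\le0\qquad\text{for }t\in H.$$
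So the open set $U=\{t\in\CC:\re F(t)>0\}$ does not meet $H$. It is invariant under conjugation. The complement of $H$ has three components $\Omega_1,\Omega_2,\Omega_3$, with $I_k\subset\Omega_k$.

\smallskip\noindent
\emph{Different exposed arcs of $S_k$ lie in different components of $U$.}
Let $s<r<s'$ be real, and suppose that a path in $U$ joins $s$ to $s'$. We show that $F(r)>0$, which is clear if the path contains $r$. Otherwise, reflect the parts of the path that lie below the real axis. The new path and its conjugate form a loop in $U$ that winds around $r$. Thus $r$ lies in a bounded domain on whose boundary the harmonic function $\re F$ is positive, and $F(r)>0$ by the minimum principle.

\smallskip\noindent
\emph{Counting the components.}
Let $R$ be large. At the $4b$ angles $\theta=j\pi/(2b)$, the function $\re F(Re^{i\theta})$ has sign $(-1)^j$. It is a trigonometric polynomial of degree $2b$, so it has exactly one zero between any two consecutive such angles. Consequently, $U$ meets the circle $|t|=R$ in $2b$ arcs, each containing one of the points $P_j=Re^{ij\pi/b}$.

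A component of $U$ that meets $I_k$ is contained in $\Omega_k$ and is invariant under conjugation. By the maximum principle it is unbounded. It therefore meets the circle, and contains some $P_j$ with $0\le j\le b$. The asymptotes of $H$ have arguments $\pm\pi/3$ and $\pm2\pi/3$, which are not multiples of $\pi/b$. So for large $R$ the condition $P_j\in\Omega_k$ means that $(k-1)b/3\le j\le kb/3$, and $\nu_k$ is at most the number of such integers $j$.

For $k=1,2,3$, these numbers are $l+1,\,l,\,l+1$ if $b=3l+1$, and $l+1,\,l+1,\,l+1$ if $b=3l+2$. The inequalities follow.
\end{proof}

\begin{exa}
For $y=T_b$ one finds $F=3(T_b^2-1)$. There is one exposed arc for each of the parameters $2\cos(j\pi/b)$, $0\le j\le b$, so the count above is exact.
\end{exa}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Changing the sign of $z$ does not affect degrees, so we identify every knot with its mirror image. Then $C(m,n)=C(n,m)=C(-m,-n)$ and $C(m)=C(m-1,1)$. We may thus assume throughout that
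$$K=C(m,n),\qquad m\ge2\text{ even},\qquad n\ge1.$$
The standard diagram is reduced and alternating, so $N=m+n$ \cite{Mu}. We put
$$h=\Bigl\lceil\frac N2\Bigr\rceil=\frac m2+\Bigl\lceil\frac n2\Bigr\rceil,\qquad
b_0=N+h-1,\qquad c_0=2N-h+1.$$
The theorem asserts that $K$ has lexicographic degree $(3,b_0,c_0)$.

\subsection{Labelled diagrams}\label{sec:labels}
The three strands of a trigonal diagram bound an upper and a lower \emph{gap}. Each crossing pinches one gap, and each fold closes one. A crossing has a \emph{Conway sign} $\pm1$, given by the direction of its twist. The conventions in the two gaps are opposite, so that a diagram whose signs are all equal is alternating.

Group the crossings, from left to right, into blocks lying alternately in the two gaps. We allow the first and last blocks to be empty, and require that neither lies in the gap closed by the neighbouring fold. If $a_i$ is the sum of the signs in the $i$th block, the diagram is written $C(a_1,\dots,a_k)$. Its \emph{Schubert fraction} is the continued fraction $\alpha/\beta=[a_1,\dots,a_k]$, in lowest terms.

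\pn
{\bf Theorem A} (Schubert, Conway \cite{Sc,Co}; see \cite[Theorem 9.3.3]{Mu}).
{\em Two trigonal knot diagrams with fractions $\alpha/\beta$ and $\alpha'/\beta'$ represent the same knot up to mirror image if and only if $|\alpha|=|\alpha'|$ and $\beta'\equiv\pm\beta^{\pm1}\pmod\alpha$.}
\pn
We compute the fraction by \emph{labelling} the gaps. Just after the left fold, label the two gaps with a basis of $\ZZ^2$. Then move to the right, with the following rule:
\begin{quote}
at a crossing of sign $\eps$, the pinched gap keeps its label $u$, and the label $v$ of the other gap becomes $v+\eps u$.
\end{quote}
The two labels always form a basis. Let $v_0,v_1$ be the initial labels, with $v_0$ on the gap closed by the left fold. The $i$th block replaces $v_{i-1}$ by $v_{i+1}=v_{i-1}+a_iv_i$. This is the recurrence for the convergents of a continued fraction, so the gap closed by the right fold has label $v_{k+1}=\pm(\alpha v_1+\beta v_0)$.

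\begin{lemma}\label{lem:labels}
A trigonal diagram represents $K$ if and only if it, or its left-right reflection, has a labelling in which the left and right folds close gaps labelled $(m,1)$ and $\pm(-1,n)$ respectively.
\end{lemma}
\begin{proof}
Take $v_0=(m,1)$. The possible choices of $v_1$ are $\pm(-1,0)+jv_0$ with $j\in\ZZ$, and
$$(-1,n)=(mn+1)(-1,0)+nv_0.$$
So the labelling exists if and only if $|\alpha|=mn+1$ and $\beta\equiv\pm n\pmod\alpha$. Reflection reverses the continued fraction up to sign, which replaces $\beta$ by $\pm\beta^{-1}$ modulo $\alpha$. Since $K$ has fraction $(mn+1)/n$, Theorem A concludes the proof.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{prop:arcs}
In every trigonal diagram of $K$, we have $\nu_2\ge h$ if $N$ is even, and $\max(\nu_1,\nu_3)\ge h$ if $N$ is odd.
\end{prop}
\begin{proof}
Reflection exchanges $S_1$ and $S_3$, so we may assume that the diagram itself is labelled as in Lemma \ref{lem:labels}.

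On a vertical line where the labels are $u,v$, give each pair of adjacent strands the class modulo $2$ of the label of its gap. Give the outer pair the class of $u+v$. These are the three nonzero classes of $(\ZZ/2)^2$. A crossing in the gap labelled $u$ exchanges the positions of the other two pairs, and it also exchanges the classes of $v$ and $u+v$. So the class of a pair does not depend on the line. At the folds we see that $\{S_1,S_2\}$ has class $(0,1)$ and $\{S_2,S_3\}$ has class $(1,n)$.

Let $S=S_1$ if $n$ is odd, and $S=S_2$ if $n$ is even. In both cases the other two strands have class $(1,1)$. Let $J_1,\dots,J_\nu$ be the exposed arcs of $S$, from left to right. We have $\nu\ge1$, because a diagram in which one strand stays in the middle has no crossing. We must show that $\nu\ge h$.

Along $J_i$ the other two strands bound a gap, and every crossing lies in that gap. Its label $w_i=(p_i,q_i)$ is therefore constant, and $p_i,q_i$ are odd.

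Now take a maximal interval over which $S$ is the middle strand. It contains no crossing, so its labels $u,v$ are constant. If it is adjacent to $J_i$, the crossing between them involves $S$, and the labelling rule gives $w_i=\pm u\pm v$. It follows that $|\det(w_i,w_{i+1})|\le2$. Dividing by $q_iq_{i+1}$ and by $p_ip_{i+1}$, we get
\begin{equation}\label{eq:steps}
\Bigl|\frac{p_i}{q_i}-\frac{p_{i+1}}{q_{i+1}}\Bigr|\le2,\qquad
\Bigl|\frac{q_i}{p_i}-\frac{q_{i+1}}{p_{i+1}}\Bigr|\le2.
\end{equation}
It also follows that $w_1$ is $u$, $v$ or $\pm u\pm v$, where $u=(m,1)$ and $v$ are the initial labels. Hence $|p_1-mq_1|\le1$. In the same way, $|q_\nu+np_\nu|\le1$ at the right fold. If $n$ is odd, then $q_\nu+np_\nu$ is even and so vanishes. Therefore
\begin{equation}\label{eq:ends}
\frac{p_1}{q_1}\ge m-1,\qquad \frac{q_\nu}{p_\nu}\le1-2\Bigl\lceil\frac n2\Bigr\rceil.
\end{equation}
By \eqref{eq:steps} and \eqref{eq:ends}, the fraction $p_i/q_i$ is positive whenever $i\le m/2$, and negative whenever $i>\nu-\lceil n/2\rceil$. No index $i\in\{1,\dots,\nu\}$ can satisfy both conditions, so $\nu\ge m/2+\lceil n/2\rceil=h$.
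\end{proof}

\begin{prop}\label{prop:lower}
If $(T_3,y,z)$ parametrizes $K$, and $b=\deg y>3$ is not divisible by $3$, then $b\ge b_0$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:generic} we may assume that the projection is generic. Propositions \ref{prop:max} and \ref{prop:arcs} give $b\ge3h-1=b_0$ if $N=2h$, and $b\ge3h-2=b_0$ if $N=2h-1$.
\end{proof}

\subsection{The upper bound and the end of the proof}

\begin{prop}[\cite{KP3}]\label{prop:upper}
The knot $K$ has a parametrization of degree $(3,b_0,c_0)$.
\end{prop}
\begin{proof}
Write $b=b_0$, which is prime to $3$. The Chebyshev curve $(T_3,T_b)$ is generic, with equation $T_3(y)=T_b(x)$. Two of its branches meet exactly where $T_b(x)=\pm2$, that is, over $x=2\cos(j\pi/b)$ for $0\le j\le b$. They do so alternately in the lower and the upper gap, and $j=0,b$ give the folds. So the diagrams on this curve are the $C(\eps_1,\dots,\eps_{b-1})$ with $\eps_i=\pm1$.

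Consider the following list of vectors, stopped at $(-1,n)$:
\begin{gather*}
(m,1),(m-1,1),(1,0);\ \ (m-2,1),(m-3,1),(1,0);\ \ \dots;\ \ (2,1),(1,1),(1,0);\\
(0,1),(-1,1),(-1,2);\ \ (0,1),(-1,3),(-1,4);\ \ \dots
\end{gather*}
It has $N+h=b+1$ terms $v_0,\dots,v_b$. Among three consecutive terms, any two form a basis of $\ZZ^2$. After changing the signs of $v_2,\dots,v_b$ where necessary, we thus have $v_{i+1}=v_{i-1}+\eps_iv_i$ with $\eps_i=\pm1$. By Lemma \ref{lem:labels}, the diagram $C(\eps_1,\dots,\eps_{b-1})$ represents $K$.

Since $v_{i+2}=\eps_{i+1}v_{i-1}+(1+\eps_i\eps_{i+1})v_i$, we have $\eps_{i+1}\ne\eps_i$ exactly when $v_{i+2}=\pm v_{i-1}$. The only repeated terms are $(1,0)$ and $(0,1)$, which occur $m/2$ and $\lceil n/2\rceil$ times. So $(\eps_i)$ has $h-2$ sign changes. The list also shows that these are not consecutive, and that none occurs at $i=1$ or $i=b-2$.

The crossings cut the curve into two unbounded arcs and $2b-3$ bounded ones. A bounded arc joins crossing $i$ to crossing $i+1$ or $i+2$. It is alternating (it joins an overpass to an underpass) if and only if its two crossings have the same Conway sign. Each sign change is spanned by three arcs, one on each strand, and no arc spans two. The number of alternating arcs is therefore
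$$2b-3-3(h-2)=2N-h+1=c_0.$$
Let $z$ be a polynomial of degree $c_0$ with one root in the parameter interval of each alternating arc. Up to a global sign, $z$ is positive at all overpasses and negative at all underpasses. Hence $(T_3,T_b,z)$ parametrizes $K$.
\end{proof}

\begin{thm}\label{thm:main}
Let $K$ be a torus knot $C(m)$, with $m$ odd and $|m|\ge3$, or a generalized twist knot $C(m,n)$, with $mn$ even and positive. If $K$ has crossing number $N$, its lexicographic degree is
$$\Bigl(3,\ \Bigl\lfloor\frac{3N-1}2\Bigr\rfloor,\ \Bigl\lfloor\frac{3N}2\Bigr\rfloor+1\Bigr).$$
\end{thm}
\begin{proof}
Let $(x,y,z)$ realize the lexicographic degree $(a,b,c)$ of $K$. By Proposition \ref{prop:upper}, $(a,b,c)\le(3,b_0,c_0)$. Since $K$ is nontrivial, each coordinate is nonconstant and has at least two real critical points. Thus $a=3$ and $b,c\ge3$, and after affine changes of $t$ and $x$ we have $x=T_3$.

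The knot is unchanged if we subtract a polynomial in $x$ from $y$ or $z$, or a multiple of $y$ from $z$. By minimality, $b$ and $c$ are therefore distinct and not divisible by $3$. Proposition \ref{prop:lower}, applied to $(x,y,z)$ and to its mirror image $(x,z,y)$, gives $b\ge b_0$ and $c\ge b_0$. Hence $b=b_0$ and $c>b_0$.

Finally, $(b_0,c_0)$ equals $(3h-2,3h-1)$ if $N$ is odd, and $(3h-1,3h+1)$ if $N$ is even. In both cases $c_0$ is the first integer after $b_0$ that is not divisible by $3$. So $c=c_0$.
\end{proof}

\end{document}
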